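# Generic polynomials for double covers of alternating groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $k$ is a field of characteristic $0$. For a finite group $G$, let $k(G)$ be the field of invariants of the regular representation. The group $G$ has a generic polynomial over $k$ if and only if $k(G)$ is retract rational over $k$ [JLY, Ch. 5]. In particular it has one if $k(G)$ is stably rational. A generic polynomial also parametrizes the extensions whose group is a subgroup of $G$ [Ke].

For $n\ge4$, let $\tilde A_n$ be the nonsplit double cover of $A_n$. Let $\hat S_n$ be the preimage in $\tilde A_{n+2}$ of $S_n\subset A_{n+2}$. Thus $\tilde A_4=SL_2(\mathbf F_3)$, $\tilde A_5=SL_2(\mathbf F_5)$ and $\tilde A_6=SL_2(\mathbf F_9)$. We write $Q_{2^a}$ for the generalized quaternion group of order $2^a$.

### Known results

- Mestre [M2] proved that $\tilde A_4$ has a generic polynomial over $\mathbf Q$; see also Rikuna [R].
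- Plans [P1, P2] extended this to $\tilde A_5$. More generally, he reduced each odd degree $n$ to degree $n-1$.
- Serre [GMS, Thm. 34.7] showed that a group with Sylow 2-subgroup $Q_{16}$ has no generic polynomial over $\mathbf Q$. This covers $\tilde A_6,\tilde A_7,\hat S_4,\hat S_5$. Hoshi, Kang and Yamasaki [HKY] extended it to fields over which $\langle1,1,1,-7\rangle$ and $8\langle1\rangle$ are anisotropic.
- If $k(\zeta_8)/k$ is cyclic, then $k(Q_{16})$, $k(\hat S_4)$ and $k(\hat S_5)$ are rational (Kang [Ka], Kang and Zhou [KZ]). Kang and Zhou left the analogous question for $SL_2(\mathbf F_9)$ open.
- Scavia, Tschinkel and Zhang [STZ], following Scavia [Sc], recently proved that $k(A_n)$ is rational for all $n$. They do not treat the double covers.

To my knowledge, the existence of a generic polynomial for $\tilde A_n$ over $\mathbf Q$ was open for every $n\ge 8$.

### New results

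**Theorem A.** *Let $G$ be one of $\tilde A_{10},\ \tilde A_{11},\ \hat S_6,\ \hat S_7,\ \hat S_8,\ \hat S_9$. Then $\mathbf Q(G)$ is rational over $\mathbf Q$. In particular, $G$ has a generic polynomial over $\mathbf Q$.*

So Mestre's theorem, which fails in degrees 6 and 7, holds again in degrees 10 and 11. In degrees 6 and 7 we determine exactly over which fields it holds.

**Theorem B.** *Let $G$ be one of $\tilde A_6,\ \tilde A_7,\ \hat S_4,\ \hat S_5,\ Q_{16}$. The following are equivalent:*

1. *$G$ has a generic polynomial over $k$;*
2. *$k(G)$ is stably rational over $k$;*
3. *$\sqrt2\in k$, or $-1$ is a sum of two squares in $k(\sqrt2)$.*

*For $\tilde A_6$ and $\tilde A_7$, these conditions imply that $k(G)$ is rational.*

For a number field, (3) says that $k$ contains $\sqrt2$ or is totally imaginary, because the dyadic local degrees of $k(\sqrt2)$ are even. Condition (3) holds whenever $k(\zeta_8)/k$ is cyclic, so Theorem B answers the question of Kang and Zhou for $SL_2(\mathbf F_9)$.

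The positive results rest on a reduction that holds in unbounded degree.

**Theorem C.** *For every $r\ge1$, the fields $k(\hat S_{4r})$, $k(\hat S_{4r+1})$, $k(\tilde A_{4r+2})$ and $k(\tilde A_{4r+3})$ are stably isomorphic.*

The new part is the link between the first two fields and the last two.

The negative part of Theorem B is a case of the following extension of Serre's theorem to quaternion Sylow subgroups of any order.

**Theorem D.** *Let $G$ have a unique involution and a generalized quaternion Sylow 2-subgroup of order $2M\ge16$. Put $L=k(\zeta_M+\zeta_M^{-1})$. If $L\ne k$ and $-1$ is not a sum of two squares in $L$, then $G$ has no generic polynomial over $k$.*

*In particular, there is no generic polynomial over $\mathbf Q$ for $Q_{2^a}$ with $a\ge4$, or for $SL_2(\mathbf F_q)$ with $q\equiv\pm1 \pmod 8$.*

The groups $\tilde A_8$, $\tilde A_9$ and $\tilde A_n$ for $n\ge12$ are not settled here.

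## 2. Preliminaries

Write $K\sim K'$ if $K$ and $K'$ are stably isomorphic over $k$. We use the no-name lemma [CTS, §3]: for an equivariant vector bundle over a generically free variety, the invariant field of the total space is rational over that of the base.

Put $\langle\!\langle a\rangle\!\rangle=\langle1,-a\rangle$, and let $H$ be the quaternion algebra $(-1,-1)$. Let $c:I^2K\to\operatorname{Br}K$ be the Clifford invariant, so that $c\langle\!\langle a,b\rangle\!\rangle=(a,b)$. For a form $q$ of dimension $n$ and determinant $1$, the Hasse–Witt invariant satisfies
$$w_2(q)=c(q-n\langle1\rangle)=w_2(\langle2\rangle q).$$

For $\alpha\in\operatorname{Br}K$, let $K(\alpha)$ be the function field of a Severi–Brauer variety of class $\alpha$. Up to $\sim$, it does not depend on the choice of variety.

**Lemma 1.** *Let $Y$ be a geometrically integral $K$-variety that becomes rational over $K(\alpha)$. Then $K(\alpha)\sim K(Y)(\alpha)$.*

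*Proof.* Use the two projections from the product of $Y$ with the Severi–Brauer variety. ∎

**Lemma 2.** *Let $G\subset A_n$ have preimage $\tilde G$ in $\tilde A_n$. Let $V$ be a faithful representation of $G$, and put $K=k(V)^G$. Let $q$ be the trace form of the étale $K$-algebra of degree $n$ attached to $\operatorname{Gal}(k(V)/K)=G\subset A_n$. Then $k(\tilde G)\sim K(w_2(q))$.*

*Proof.* Choose a nonzero representation $W$ of $\tilde G$ on which the kernel of $\tilde G\to G$ acts by $-1$. By the no-name lemma,
$$k(\tilde G)\sim k(V\oplus W)^{\tilde G}\sim k(V\times\mathbf P(W))^G.$$
The last field is the function field of the twist of $\mathbf P(W)$ by $k(V)/K$. The Brauer class of this twist is the obstruction to lifting the $G$-torsor to $\tilde G$. By Serre's formula [Se], that obstruction is $w_2(q)$. ∎

**Lemma 3.** *Let $a,b,t\in K^\times$, let $\lambda$ be an indeterminate, and put $\alpha=(t,\lambda)+(a,b)$. Let $Y$ be the affine quadric $ax^2+by^2-abz^2=t$. Then $K(\lambda)(\alpha)\sim K(Y)$.*

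*Proof.* The points of $Y$ are the pure quaternions of $(a,b)$ with square $t$. Over a field splitting $\alpha$ we have $(a,b)\cong(t,\lambda)$, so $Y$ has a point and is rational. Thus Lemma 1 applies.

Over $K(Y)$ we have $(a,b)=(t,\mu)$ for some $\mu$, so $\alpha=(t,\lambda\mu)$. The conic $X_1^2-tX_2^2=\lambda\mu$ has function field $K(Y)(X_1,X_2)$. ∎

## 3. Two reductions that preserve trace forms

Let $K_m$ be the field generated over $k$ by the coefficients of the general monic polynomial $P_m$ of degree $m$. Put $F_m=K_m[x]/(P_m)$, and let $u\in F_m$ be the class of $x$. Define
$$q_m(y)=\operatorname{Tr}(y^2),\qquad q'_m(y)=\operatorname{Tr}(uy^2),\qquad \Theta_m=q_m\perp q'_m,\qquad d_m=N(u).$$
The form $\Theta_m$ has determinant $d_m$. Put
$$\beta_m=w_2(\Theta_m\perp\langle1,d_m\rangle)\in\operatorname{Br}K_m .$$

For distinct $x_1,\dots,x_n$, let $\Lambda(x)$ be the skew-symmetric matrix with off-diagonal entries $1/(x_i-x_j)$. Let $\mathbf 1$ be the column vector with all entries $1$.

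The use of this Calogero–Moser matrix in Noether's problem is due to [STZ], who work with $\Lambda\cdot\operatorname{diag}(x_i)$. We adapt their argument to $\Lambda$ itself, which lets us follow the trace form.

**Proposition 4.** *Let $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. There is a $k$-embedding $K_m\subset K_n$ such that $K_n$ is rational over $K_m$ and, over $K_n$,*
$$q_n\cong\varepsilon\langle1\rangle\perp\langle2\rangle\Theta_m .$$

*Proof.* Let $x_1,\dots,x_n$ be the roots of $P_n$. Put $\Lambda=\Lambda(x)$ and $D=\operatorname{diag}(x_i)$. Then
$$D\Lambda-\Lambda D=\mathbf 1\mathbf 1^T-I.\tag{1}$$

The characteristic polynomial of $\Lambda$ lies in $K_n[z]$ and has the form $\chi(z)=z^\varepsilon\prod_{j=1}^m(z^2+u_j)$. It is separable. To see this, specialize $x_{2j-1}=j$ and $x_{2j}=j+s/j$, with $x_n=0$ if $n$ is odd. At $s=0$, the matrix $s\Lambda$ has the distinct eigenvalues $\pm j\sqrt{-1}$, together with $0$ if $n$ is odd.

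Let $K'\subset K_n$ be generated over $k$ by the coefficients of $P=\prod(x-u_j)$. Put $p_i=\operatorname{tr}\Lambda^i\in K'$. Multiplying (1) by $\Lambda^i$ and taking traces gives $\mathbf 1^T\Lambda^i\mathbf 1=p_i$. So the vectors $\Lambda^i\mathbf 1$, $0\le i<n$, have Gram matrix $((-1)^ip_{i+j})$. This matrix is invertible because $\chi$ is separable.

The quadratic space $(F_n,q_n)$ is the space of $S_n$-equivariant vectors in $k(x_1,\dots,x_n)^n$, with the standard form. The vectors $\Lambda^i\mathbf 1$ are therefore a basis of it. Hence $q_n$ is the form $f\mapsto\operatorname{Tr}(f(z)f(-z))$ on $K_n[z]/(\chi)$.

This algebra is $K_n^\varepsilon\times F[z]/(z^2+u)$, where $F=K_n[u]/(P(u))$. On the second factor, the form sends $a+bz$ to $2\operatorname{Tr}_{F/K_n}(a^2+ub^2)$. This gives the stated isometry, once we know that $P$ is general.

Put $\delta_{ij}=\mathbf 1^T\Lambda^iD\Lambda^j\mathbf 1\in K_n$. By (1) and by transposition,
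$$\delta_{i,j+1}-\delta_{i+1,j}=p_ip_j-p_{i+j},\qquad \delta_{ji}=(-1)^{i+j}\delta_{ij}.$$
Thus $\delta_{ij}-\delta_{0,i+j}\in K'$, and $\delta_{0,l}\in K'$ for odd $l$. By Cayley–Hamilton, every $\delta_{ij}$ lies in
$$K''=K'(\delta_{0,l}: l\text{ even},\ 0\le l<n).$$
So the matrix of $D$ in the basis $(\Lambda^i\mathbf 1)$ has entries in $K''$. Its characteristic polynomial is $P_n$, whence $K''=K_n$.

We have generated $K_n$ by $m+(n-m)=n$ elements. They are therefore algebraically independent, so $K'\cong K_m$ and $K_n/K'$ is rational. ∎

**Corollary 5.** *For $n\ge4$ and $m=\lfloor n/2\rfloor$,*
$$k(\hat S_n)\sim K_m(\beta_m),\qquad k(\tilde A_n)\sim K_m(\sqrt{d_m})(\beta_m).$$
*Also, $k(Q_{16})\sim K_2(\beta_2)$.*

*Proof.* By Proposition 4, the discriminant of $P_n$ is $d_m$ modulo squares. Apply Lemma 2 with $V=k^n$. For $A_n$, the trace form is $q_n$ over $K_n(\sqrt{d_m})$. For $S_n\subset A_{n+2}$, it is $q_n\perp\langle2,2d_m\rangle$ over $K_n$. Proposition 4 now gives the first two claims.

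The group $Q_{16}$ is the preimage of the dihedral Sylow subgroup of $S_4\subset A_6$. Let this subgroup act on $k^2$ by signed permutations. Its invariant field is $K_2$, and the associated quartic algebra is $F_2(\sqrt u)$, with trace form $\langle2\rangle\Theta_2$. Apply Lemma 2 again. ∎

The second reduction uses Mestre's pencil [M1], which also underlies Plans's theorem. The additional point is that it controls $q'$ as well as $q$.

**Proposition 6.** *For even $m$ there is a $k$-isomorphism $K_{m+1}\cong K_m(\tau)$, with $\tau$ an indeterminate, under which*
$$q_{m+1}\cong q_m\perp\langle1\rangle,\qquad q'_{m+1}\cong q'_m\perp\langle\tau\rangle .$$

*Proof.* Let $a_1,\dots,a_m$ be the roots of $P_m$. The matrix $\Lambda(a)$ is invertible, since its characteristic polynomial is even and separable. Solve $\Lambda(a)w=-\mathbf 1$. The $w_i$ are the conjugates of a nonzero element of $F_m$. Define elements of $K_m(x)$ by
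$$\rho=1+\sum_i\frac{w_i}{x-a_i},\qquad \varphi=x-\sum_i\frac{w_i^2}{x-a_i}.$$
The equation for $w$ says that $\rho^2$ has no residues, so $\varphi'=\rho^2$.

Let $\theta$ be an indeterminate, and put $P=(\varphi-\theta)P_m$. This is a monic polynomial of degree $m+1$. Its roots $b_j$ satisfy $\varphi(b_j)=\theta$, so they are transcendental over $K_m$. Hence $\rho(b_j)\ne0$ and the roots are simple.

*The coefficients of $P$ generate $K_m(\theta)$.* Put $s_j=1/\rho(b_j)$. Partial fractions give
$$\frac{P_m}{P}=\sum_j\frac{s_j^2}{x-b_j},\qquad \frac{\rho}{\varphi-\theta}=\sum_j\frac{s_j}{x-b_j},\qquad \sum_j s_j=1.$$
The square of the second function is minus the derivative of the first. So it has no residues, which means that $\Lambda(b)s=0$.

At $\theta=\infty$, $m$ of the $b_j$ specialize to the $a_i$. Thus $\Lambda(b)$ has rank $m$, and $s$ is the unique solution of $\Lambda(b)s=0$, $\sum s_j=1$. It follows that $P_m/P$ is defined over the field generated by the coefficients of $P$. The same then holds for $P_m$, $\varphi$ and $\theta$. This proves the claim, and we may identify $P$ with $P_{m+1}$.

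*The forms.* The symmetric matrix
$$A=\begin{pmatrix}\operatorname{diag}(a_i)&w\\ w^T&\theta\end{pmatrix}$$
defines a self-adjoint operator on $F_m(\theta)\times K_m(\theta)$ for the form $q_m\perp\langle1\rangle$. For each root $b$ of $P$, the vector $v=((w_i/(b-a_i))_i,1)$ satisfies
$$Av=bv,\qquad v\cdot v=\varphi'(b)=\rho(b)^2,\qquad v\cdot\mathbf 1=\rho(b).$$
Hence $\mathbf 1^TA^l\mathbf 1=\sum_j b_j^l$ for all $l$. So $f\mapsto f(A)\mathbf 1$ is an isometry from $q_{m+1}$ to $q_m\perp\langle1\rangle$. It carries $q'_{m+1}$ to the form $y\mapsto y^TAy$. Completing the square identifies this form with $q'_m\perp\langle\tau\rangle$, where $\tau=\theta-\sum w_i^2/a_i$. ∎

**Proof of Theorem C.** By Proposition 6,
$$K_{2r+1}(\sqrt{d_{2r+1}})=K_{2r}(\sqrt{\tau d_{2r}}),$$
which is rational over $K_{2r}$. Over this field $\Theta_{2r+1}\cong\Theta_{2r}\perp\langle1,d_{2r}\rangle$, so $\beta_{2r+1}=\beta_{2r}$. By Corollary 5, all four fields in the theorem are stably isomorphic to $K_{2r}(\beta_{2r})$. ∎

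## 4. The classes $\beta_2$ and $\beta_3$

Write $P_2=x^2-ax+d$, and put $t=1-a^2/(4d)$ and $\lambda=-2a$. Then $K_2=k(t,\lambda)$, and $d\equiv1-t$ modulo squares. Moreover
$$q_2\cong\langle2,-2t(1-t)\rangle,\qquad q_2'\cong\langle a,-at\rangle.$$
Since $\langle 1-t\rangle\langle\!\langle t\rangle\!\rangle\cong\langle\!\langle t\rangle\!\rangle$, we have in the Witt ring
$$\Theta_2+\langle1,d\rangle-6\langle1\rangle=\langle2\rangle\langle\!\langle t,\lambda\rangle\!\rangle-\langle\!\langle2,1-t\rangle\!\rangle-\langle\!\langle-1,-1\rangle\!\rangle .$$
Therefore
$$\beta_2=(t,\lambda)+(2,1-t)+H.\tag{2}$$

This recovers the theorems of Mestre and Plans for $\tilde A_4$ and $\tilde A_5$. There $1-t=w^2$, and Lemma 3 leads to the rational quadric $w^2-x^2-y^2-z^2=1$.

**Proposition 7.** *If $k$ satisfies condition (3) of Theorem B, then $K_2(\beta_2)$ is stably rational over $k$.*

*Proof.* If $\sqrt2\in k$, then $\beta_2=(t,\lambda)+H$. Lemma 3 leads to the equation $t=-x^2-y^2-z^2$.

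Otherwise $H$ splits over $k(\sqrt2)$, so $H=(2,e)$ for some $e\in k^\times$. Then $\beta_2=(t,\lambda)+(2,e(1-t))$, and Lemma 3 leads to
$$t=2x^2+e(1-t)(y^2-2z^2).$$
Both equations are linear in $t$, so in both cases the function field is $k(x,y,z)$. ∎

**Proposition 8.** *$K_3(\beta_3)$ is stably rational over every $k$.*

*Proof.* Put $s=t-1$. By Proposition 6 and (2), $K_3=k(t,\lambda,\tau)$ and
$$\beta_3=\beta_2+(\tau,-d)=(t,\lambda)+(s,2\tau)+H.$$
Let $Y$ be the Weil restriction, from $K_3(\sqrt s)$ to $K_3$, of the quadric of pure quaternions of $H$ with square $t$. Over $K_3(\beta_3)(\sqrt s)$ we have $H\cong(t,\lambda)$. So $Y$ is rational over $K_3(\beta_3)$, and Lemma 1 applies.

A point of $Y$ is a pair of anticommuting pure quaternions $p_1,p_2$ with $A+sB=t$, where $A=p_1^2$ and $B=p_2^2$. This equation is linear in $t$. Hence $K_3(Y)=R(\lambda,\tau)$, where $R$ is the function field of the rational variety of orthogonal pairs $(p_1,p_2)$.

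Over $R$ we have
$$H=(A,B)=(A,sB)+(A,s)=(t,-ABs)+(s,A).$$
So $\beta_3=(t,\lambda')+(s,\tau')$, with new indeterminates $\lambda'=-ABs\lambda$ and $\tau'=2A\tau$. Lemma 3 leads to $sx^2+\tau'(y^2-sz^2)=t$, which is linear in $\tau'$. ∎

## 5. The class $\beta_4$

**Proposition 9.** *$K_4(\beta_4)$ is stably rational over every $k$.*

*Proof.* Write $K=K_4$, $F=F_4$, $q'=q_4'$ and $\beta=\beta_4$. Let $q_0$ be the restriction of $q_4$ to the trace-zero subspace $F^0$, so that $q_4\cong\langle1\rangle\perp q_0$. The four-dimensional forms $q'$ and $q''=q_0\perp\langle d_4\rangle$ have the same determinant $\nu$. Since $8\langle1\rangle\in I^3$, we have
$$\beta=c(q'\perp q'').$$

**Step 1: similitudes.** Let $Y$ be the $K$-variety of pairs $(h,\mu)$, where $h:F^0\to F$ is linear, $\mu\ne0$, and $q'\circ h=\mu q_0$. By Witt's theorem, $Y$ is a torsor under the group $GO^+(q')$ of proper similitudes.

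This group is a rational variety. Indeed, it is a $\mathbf G_m$-torsor over $PGO^+(q')$, which is the Weil restriction of the projective group of a quaternion algebra [KMRT, §15.B].

Over $K(\beta)(\sqrt\nu)$, the forms $q'$ and $q''$ lie in $I^2$ and have the same Clifford invariant. So they are similar there. By Wadsworth's theorem [W], two four-dimensional forms of determinant $\nu$ that become similar after adjoining $\sqrt\nu$ are already similar. Thus $Y$ has a point over $K(\beta)$, and Lemma 1 gives $K(\beta)\sim K(Y)(\beta)$.

Over $K(Y)$, comparing determinants gives $q'\cong\langle\mu\rangle q''$. Hence $\beta=(-\mu,\nu)$ over $K(Y)$.

**Step 2: removing the Brauer class.** Let $S_4$ permute the coordinates of $\mathbf A^4$, and let $E$ be the hyperplane $\sum y_i=0$. Let $\mathcal Y$ be the variety of tuples $(u,w,\mu,h)$, with $u,w\in\mathbf G_m^4$, $\mu\in\mathbf G_m$ and $h:E\to\mathbf A^4$ linear, such that
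$$\sum u_ih(y)_i^2=\mu\sum y_i^2,\qquad \sum w_ih(y)_i=0\qquad(y\in E).$$
The vector $w$ is an equation for the image of $h$, so it is determined by $h$ up to a scalar. Thus $\mathcal Y$ is geometrically irreducible, and $k(\mathcal Y)^{S_4}$ is rational over $K(Y)$.

Put $v_i=u_i/(\mu w_i^2)$ and $\gamma(y)_i=w_ih(y)_i$. This identifies $\mathcal Y$ equivariantly with $Z\times\mathbf G_m^4\times\mathbf G_m$, where the last two factors carry $w$ and $\mu$, and
$$Z=\Big\{(v,\gamma)\in\mathbf G_m^4\times GL(E):\ \sum v_i\gamma(y)_i^2=\sum y_i^2\ \text{ for all }y\in E\Big\}.$$
The variety $Z$ is geometrically irreducible of dimension 7, and $(v,\gamma)\mapsto v$ is dominant.

Put $R=k(Z)^{S_4}$. By the no-name lemma, $k(\mathcal Y)^{S_4}$ is rational over $R(\mu)$. Modulo squares, $\nu=\prod_i v_i\prod_{i<j}(v_i-v_j)^2\in R$. The conic $X_1^2-\nu X_2^2=-\mu$ can be solved for the indeterminate $\mu$. Hence $K(\beta)\sim R$.

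**Step 3: a quadratic equation.** An open subset of $Z/S_4$ parametrizes pairs $(P,\gamma)$ of the following kind. Here $P$ is a separable monic quartic, $F_P$ is its étale algebra, and $v\in F_P$ is the canonical root. The map $\gamma$ is an automorphism of the trace-zero subspace $F_P^0$ with $\operatorname{Tr}(v\gamma(y)^2)=\operatorname{Tr}(y^2)$.

Give $F_P$ the inner product $y\cdot y'=\frac14\operatorname{Tr}(yy')$, for which $1$ is a unit vector. Put $a=\frac14\operatorname{Tr}v$ and $e=v-a\in F_P^0$. Relative to the decomposition into scalars and $F_P^0$, multiplication by $v$ is
$$U=\begin{pmatrix}a&e^T\\ e&\xi\end{pmatrix},$$
with $\xi$ self-adjoint. The condition on $\gamma$ reads $\xi=g^Tg$, where $g=\gamma^{-1}$ and $T$ denotes the adjoint.

Write $P(a+X)=X^4-2\sigma X^2-4\omega X+\text{const}$. Newton's identities give
$$e\cdot e=\sigma,\qquad e\cdot\xi_0e=3\omega,\qquad\text{where }\xi_0=\xi-a.\tag{3}$$
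By Cramer's rule,
$$\frac{\det(x-\xi)}{P(x)}=1\cdot(x-U)^{-1}1=\frac{P'(x)}{4P(x)}.$$
So $\xi_0$ has characteristic polynomial $\chi=X^3-\sigma X-\omega$. In particular $a=\frac13\operatorname{tr}\xi$.

Let $X_1,X_2,X_3$ be the roots of $\chi$, and let $\Delta$ be its discriminant. Generically $\sigma\Delta\neq0$. Since $\sigma=X_1^2-X_2X_3$ and $\omega=X_1X_2X_3$, we have $\sigma X_1-3\omega=X_1(X_2-X_3)^2$. Therefore
$$\chi'(X)^2(\sigma X-3\omega)\equiv\Delta X\pmod\chi .$$
Put $p=\chi'(\xi_0)^{-1}e$. By this congruence and (3),
$$\Delta\,(p\cdot\xi_0p)=e\cdot(\sigma\xi_0-3\omega)e=0.$$
Equivalently,
$$\Phi_p(g):=gp\cdot gp-\tfrac13\operatorname{tr}(g^Tg)\,(p\cdot p)=0.\tag{4}$$

**Step 4: a birational model.** Let $V=k^3$ with its standard form. Let $\mathcal T$ be the variety of triples $(P,\gamma,\iota)$, where $\iota:F_P^0\to V$ is an isometry. It is an $O(V)$-torsor over an open subset of $Z/S_4$. It has dimension 10. It is geometrically irreducible, because $\mathcal T/SO(V)$ is the discriminant double cover, an open subset of $Z/A_4$.

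Use $\iota$ to regard $g$ as an element of $\operatorname{End}V$, and $e,p$ as vectors of $V$. The pair $(g,e)$ determines $\xi$, $a$ and $U$, hence $P$. It also determines $\iota$, whose extension to $F_P$ is $f(v)\mapsto f(U)(1,0)$. So it determines the whole triple.

By (3), the pair $(g,[p])$ determines $e$ up to sign. The element $-1\in O(V)$ acts by $(g,e)\mapsto(g,-e)$. We thus obtain a generically injective, $SO(V)$-equivariant rational map
$$\mathcal T/\{\pm1\}\dashrightarrow\mathcal H=\{(g,[p])\in\operatorname{End}V\times\mathbf P(V):\Phi_p(g)=0\}.$$

The quadratic form $\Phi_p$ has rank 9 if $p\cdot p\ne0$, and rank 3 otherwise. So all fibres of $\mathcal H\to\mathbf P(V)$ are irreducible of dimension 8, and the hypersurface $\mathcal H$ is irreducible of dimension 10. Since the characteristic is zero, the map is birational. Hence $R=k(\mathcal H)^{SO(V)}$.

**Step 5: linearization.** Write $g=sI+g_0$ with $\operatorname{tr}g_0=0$. The terms in $s^2$ cancel, and (4) becomes
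$$2s\,(p\cdot g_0p)+\Phi_p(g_0)=0.$$
Solving for $s$ shows that $\mathcal H$ is equivariantly birational to $\mathfrak{sl}(V)\times\mathbf P(V)$. The action of $SO(V)$ is generically free by Step 4. So the no-name lemma gives
$$R\sim k(\mathfrak{sl}(V)\oplus V)^{SO(V)}\sim k(V^3)^{SO(V)}.$$
The last field is generated by the Gram matrix $(G_{ij})$ of three vectors and their determinant $D$, subject to $D^2=\det(G_{ij})$. This relation is linear in $G_{33}$, so the field is rational. ∎

## 6. Proof of Theorem D

If $k(G)$ is retract rational, every normalized unramified cohomological invariant of $G$ vanishes ([GMS, Prop. 33.10], [Me, Cor. 6.6]). Following Serre's strategy for $Q_{16}$, we construct a nonzero one of degree 3. Nonvanishing comes from the relation between such invariants and codimension-two cycles, an idea familiar from work of Saltman, Peyre and Merkurjev.

Let $z$ be the involution of $G$, let $S$ be a Sylow 2-subgroup, and let $C\subset S$ be cyclic of order $M$. Put $r=[L:k]$, a power of 2. By hypothesis, $r\ge2$ and $H_L$ is a division algebra.

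The algebra $k[S]/(z+1)$ is a product of copies of $H_L$, and each projection embeds $S$ in $SL_1(H_L)$. Let $S$ act on $H_L$ by left multiplication through one of these embeddings, and put
$$W=\operatorname{Ind}_S^G H_L .$$
This is a right $H$-module of rank $N=r[G:S]$, on which $z$ acts by $-1$.

Over $\bar k$ we have $W=W'\oplus W'$, with $\dim W'=2N$. The representation $W'$ is induced from one of even dimension and trivial determinant, so it has trivial determinant. We therefore get a homomorphism $G\to SL_N(H)$.

A $G$-torsor $T$ over a field $K\supset k$ now gives a class
$$x(T)\in H^1(K,SL_N(H))=K^\times/\operatorname{Nrd}(H_K^\times).$$
Explicitly, $x(T)=\operatorname{Nrd}(y)$ if the cocycle is $\sigma\mapsto y^{-1}\sigma(y)$ with $y\in GL_N(H\otimes\bar K)$. Define a normalized invariant by
$$\mathfrak a(T)=(x(T))\cup[H]\in H^3(K,\mathbf Z/2).$$

### The invariant is unramified

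We may assume $K=\kappa((\pi))$, with valuation $v$. The residue of $\mathfrak a(T)$ is $v(x(T))[H_\kappa]$. So suppose that $H_\kappa$ is a division algebra; we must show that $v(x(T))$ is even. An extension of odd degree changes neither the hypothesis nor the conclusion. We may therefore assume that $T$ comes from a homomorphism $\theta:\operatorname{Gal}_K\to S$.

Suppose first that $L$ does not embed in $K$. The simple $(S,H)$-bimodules on which $z=-1$ are the factors $H_L$ above, so $W$ is a sum of these. Hence $x(T)$ is represented by a norm from $L\otimes_kK$. This algebra is a product of unramified extensions of even degree, so $v(x(T))$ is even.

Now suppose $L\subset K$, so that $S\subset H_K^\times$. By Hilbert 90, twisting $H_K$ by conjugation with $\theta$ gives an algebra isomorphic to $H_K$, hence a division algebra.

Assume that the image of inertia contains an element $g$ of order 4. The Galois group acts on tame inertia through the cyclotomic character. So $\theta(\sigma)g\theta(\sigma)^{-1}=\pm g$ according as $\sigma(\sqrt{-1})=\pm\sqrt{-1}$. Then $g\otimes\sqrt{-1}$ is a noncentral element of the twisted algebra with square $1$, which is impossible.

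Thus inertia maps into $\{\pm1\}$. So $\theta$ is unramified, possibly after multiplication by the quadratic character of $K(\sqrt\pi)$. That multiplication replaces $y$ by $\sqrt\pi\,y$, and so multiplies $x(T)$ by $\pi^N$. Since $N$ is even, $v(x(T))$ is even.

### The invariant is nonzero

Choose an open subset $U$ of a $k$-representation of $S$, with free action and complement of codimension at least 3. Put $X=U/S$. We use three standard facts.

- The map from the representation ring $R_k(S)$ to $K_0(X)$ is surjective, by homotopy invariance and localization.
- On a smooth variety, a coherent sheaf supported in codimension at least 2 has $c_1=0$, and its $c_2$ is minus its codimension-two cycle [F, §15.3].
- $CH^2((U/C)_{\bar k})=(\mathbf Z/M)\,\eta^2$, where $\eta=c_1(\chi)$ for a faithful character $\chi$ of $C$ [T].

By the first two facts, every element of $CH^2(X)$ is $c_2(\rho)$ for some $\rho\in R_k(S)$.

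Suppose that $\mathfrak a$ vanishes on the torsor induced from the generic fibre of $U\to X$. By [MS], its class $x(T)$ is then a reduced norm. So the associated $SL_N(H)$-torsor is generically trivial.

Put $\mathcal A=\mathcal O_X\otimes H$, and let $\mathcal W$ be the $\mathcal A$-module associated with $W$. Generic triviality gives an $H$-linear isomorphism $f$ from $\mathcal A^N$ to $\mathcal W$ at the generic point, preserving the volume forms. Put $\mathcal F=\mathcal A^N\cap f^{-1}\mathcal W$. In the Grothendieck group of coherent $\mathcal A$-modules,
$$[\mathcal W]-[\mathcal A^N]=[\mathcal W/f\mathcal F]-[\mathcal A^N/\mathcal F].$$

Since $\det f=1$, the two torsion modules on the right have the same length at every point of codimension one. At such a point there is only one simple $\mathcal A$-module. By dévissage and localization, the difference is a combination of classes of $\mathcal A$-modules supported in codimension at least 2.

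Extend scalars to $\bar k$ and apply Morita equivalence. This takes $\mathcal W$ to the bundle of $W'$, and halves the codimension-two cycle of each of these modules. The halved cycles are still Galois invariant, so they are defined over $k$. Hence
$$c_2(W')=c_2(\rho)\quad\text{in }CH^2(X_{\bar k}),\quad\text{for some }\rho\in R_k(S).\tag{5}$$

We contradict (5) by restricting to $C$. Let $\Gamma=\operatorname{Gal}(k(\zeta_M)/k)\subset(\mathbf Z/M)^\times$. Since $\sqrt{-1}\notin L$, we have $-1\in\Gamma$. So $\Gamma=\{\pm1\}\times\Gamma^+$, where $\Gamma^+=1+(M/r)\mathbf Z$ has order $r$ and $4$ divides $M/r$.

*Claim.* If $\psi=\sum_{j\in\mathbf Z/M}m_j\chi^j$ is $\Gamma$-invariant, then
$$c_2(\psi)\equiv\tfrac12\Big(\sum_{j\text{ odd}}m_j\Big)\eta^2\pmod{2r}.$$

The characters with $j=0$ or $j=M/2$ contribute nothing to $c_2$. The other $\Gamma^+$-orbits come in pairs $O,-O$, and each pair contributes $-\sum_{j\in O}j^2\eta^2$. The orbit of $j$ has $r'=r/\gcd(j,r)$ elements, and the sum of their squares is
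$$j^2\sum_{i=0}^{r'-1}(1+iM/r)^2=j^2r'\cdot(\text{an odd integer}).$$
Modulo $2r$, this is $r$ for odd $j$ and $0$ for even $j$. For odd $j$, the pair of orbits has $2r$ elements. The claim follows.

The sum $\sum_{j\text{ odd}}m_j$ is the dimension of the $(-1)$-eigenspace of $z$. For a $k$-representation of $S$, this eigenspace is a module over a product of division algebras $H_L$. So its dimension is divisible by $4r$, and $c_2(\rho|_C)\equiv0 \pmod{2r}$. On the other hand,
$$c_2(W'|_C)\equiv N\eta^2\equiv r\eta^2\pmod{2r}.$$
Since $2r$ divides $M$, this contradicts (5). So $\mathfrak a\ne0$, and $k(G)$ is not retract rational.

For the last assertion of the theorem, take $k=\mathbf Q$. Then $L$ is real and different from $\mathbf Q$. For $q\equiv\pm1\pmod 8$, the group $SL_2(\mathbf F_q)$ has a unique involution and a generalized quaternion Sylow 2-subgroup of order at least 16. ∎

## 7. Proofs of Theorems A and B

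Corollary 5 and Theorem C give the following stable isomorphisms.

| $G$ | $k(G)$ is stably isomorphic to |
|---|---|
| $Q_{16},\ \hat S_4,\ \hat S_5,\ \tilde A_6,\ \tilde A_7$ | $K_2(\beta_2)$ |
| $\hat S_6,\ \hat S_7$ | $K_3(\beta_3)$ |
| $\hat S_8,\ \hat S_9,\ \tilde A_{10},\ \tilde A_{11}$ | $K_4(\beta_4)$ |

Propositions 8 and 9 give stable rationality for the groups of Theorem A, and hence their generic polynomials.

In Theorem B, Proposition 7 gives (3)⇒(2), and (2)⇒(1) holds for every group. The five groups have a unique involution and Sylow 2-subgroup $Q_{16}$. So Theorem D with $M=8$ gives (1)⇒(3).

It remains to pass from stable rationality to rationality, for the groups of Theorem A and for $\tilde A_6,\tilde A_7$. Put $\ell=n$ if $G=\tilde A_n$, and $\ell=n+2$ if $G=\hat S_n$.

In Lemma 2 take $V=k^n$. Take for $W$ an irreducible constituent of the even Clifford algebra of $\ell\langle1\rangle$, so that $\dim W\le2^{\ell-1}$. Then $V\oplus W$ is multiplicity free, hence a summand of the regular representation. By the no-name lemma, $k(G)$ is rational over $k(V\oplus W)^G$.

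The classes $\beta_2,\beta_3,\beta_4$ have index at most 8, so the remaining Severi–Brauer varieties may be taken of dimension at most 7. Each equivalence in our chain from $k(V\oplus W)^G$ to $k$ is then realized by a common rational extension of transcendence degree less than $2^\ell+100$ over $k$. In every case $2^\ell+100<|G|$. So $k(V\oplus W)^G$ becomes rational once variables are adjoined up to transcendence degree $|G|$. The resulting field is $k(G)$. ∎

## References

- [CTS] J.-L. Colliot-Thélène, J.-J. Sansuc, *The rationality problem for fields of invariants under linear algebraic groups*, in Algebraic Groups and Homogeneous Spaces, Tata Inst., 2007, 113–186.
- [F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- [GMS] S. Garibaldi, A. Merkurjev, J.-P. Serre, *Cohomological Invariants in Galois Cohomology*, AMS, 2003.
- [HKY] A. Hoshi, M. Kang, A. Yamasaki, *An application of cohomological invariants*, arXiv:1903.03750.
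- [JLY] C. Jensen, A. Ledet, N. Yui, *Generic Polynomials*, Cambridge Univ. Press, 2002.
- [Ka] M. Kang, *Noether's problem for dihedral 2-groups II*, Pacific J. Math. 222 (2005).
- [KZ] M. Kang, J. Zhou, *Noether's problem for $\hat S_4$ and $\hat S_5$*, Pacific J. Math. 258 (2012).
- [Ke] G. Kemper, *Generic polynomials are descent-generic*, Manuscripta Math. 105 (2001).
- [KMRT] M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, *The Book of Involutions*, AMS, 1998.
- [Me] A. Merkurjev, *Invariants of algebraic groups and retract rationality of classifying spaces*, Proc. Sympos. Pure Math. 94 (2017).
- [MS] A. Merkurjev, A. Suslin, *K-cohomology of Severi–Brauer varieties and the norm residue homomorphism*, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).
- [M1] J.-F. Mestre, *Extensions régulières de $\mathbf Q(T)$ de groupe de Galois $\tilde A_n$*, J. Algebra 131 (1990).
- [M2] J.-F. Mestre, *Extensions génériques de groupe de Galois $SL_2(\mathbf F_3)$*, arXiv preprint, 2006.
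- [P1] B. Plans, *Generic Galois extensions for $SL_2(\mathbf F_5)$ over $\mathbf Q$*, Math. Res. Lett. 14 (2007).
- [P2] B. Plans, *On Noether's problem for central extensions of symmetric and alternating groups*, J. Algebra 321 (2009), 3704–3713.
- [R] Y. Rikuna, *The existence of a generic polynomial for $SL(2,3)$ over $\mathbf Q$*, preprint.
- [Sc] F. Scavia, *Noether's problem for $A_6$ and $A_7$*, arXiv:2609.15163.
- [STZ] F. Scavia, Yu. Tschinkel, Z. Zhang, *Noether's problem for alternating groups*, arXiv:2612.15264.
- [Se] J.-P. Serre, *L'invariant de Witt de la forme $\operatorname{Tr}(x^2)$*, Comment. Math. Helv. 59 (1984), 651–676.
- [T] B. Totaro, *The Chow ring of a classifying space*, Proc. Sympos. Pure Math. 67 (1999).
- [W] A. Wadsworth, *Similarity of quadratic forms and isomorphism of their function fields*, Trans. Amer. Math. Soc. 208 (1975).
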